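\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cost}{\operatorname{cost}}

\title{Almost quadratically many limit cycles in continuous planar piecewise linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sharp bounds are now available for the number of crossing limit cycles of planar piecewise linear systems with one switching line. For $n$ parallel switching lines, even the order of growth is unknown. The existing constructions give a number of limit cycles proportional to $n$, that is, proportional to the number of parameters.

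We prove that no linear bound holds, even for continuous vector fields. For every large $n$, there is a continuous piecewise linear system in generalized Li\'enard form, with at most $n$ parallel switching lines, that has at least $n^{2}e^{-15\sqrt{\log n}}$ nested hyperbolic limit cycles. With $n$ lines in two directions, and still $O(n)$ parameters, we obtain $n^{3-o(1)}$ limit cycles. The proof rests on an operation on compositions of transition maps that multiplies the number of oscillations by $k^2-1$ and the number of zones only by $O(k)$.
\end{abstract}

\textbf{Keywords:} Planar piecewise linear systems, limit cycles, Li\'enard systems, transition maps, Hilbert's sixteenth problem.

\textbf{MSC2020}: 34A36, 34C05, 34C07.

\tableofcontents

\section{Introduction}\label{sec:intro}

The return map of a planar piecewise linear system is a composition of transition maps of linear flows. Each factor is elementary, but counting the fixed points of the composition is a version of Hilbert's sixteenth problem, in which the number of zones plays the role of the degree.

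For two zones separated by a straight line, this problem took more than thirty years. Lum and Chua \cite{LuCh91} conjectured that a continuous system has at most one limit cycle, and this was proved in \cite{FrPoRoTo98}. Discontinuous systems can have three crossing limit cycles \cite{HuYa12,LlPo12}. Carmona and Fern\'andez-S\'anchez \cite{CaFe21} introduced an integral characterization of Poincar\'e half-maps with a view to such bounds. With Novaes, they used it to reprove the Lum--Chua conjecture \cite{CaFeNo21} and to obtain the uniform bound eight in the discontinuous case \cite{CaFeNo23}. The sharp bound three is the subject of a recent preprint by Xu and Yu \cite{XuYu26}.

The next question is how the number of limit cycles grows with the number of zones. A continuous system whose switching lines are vertical has the form $\dot x_1=\varphi_1(x_1)+m_{12}x_2$, $\dot x_2=\varphi_2(x_1)+m_{22}x_2$. Periodic orbits require $m_{12}\neq0$, and then the change $x=x_1$, $y=m_{22}x_1-m_{12}x_2$ leads to the generalized Li\'enard form
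\begin{equation}\label{eq:lienard}
\left\{\begin{array}{rcl}
\dot x&=&F(x)-y,\\
\dot y&=&g(x),
\end{array}\right.
\end{equation}
where $F$ and $g$ are continuous and piecewise affine. We denote by $H(n)$ the supremum of the number of limit cycles of the systems \eqref{eq:lienard} with at most $n$ switching lines. Thus $H(1)=1$.

The lower bounds for $H(n)$ that we know of concern the case $g(x)=x$, and all of them are linear in $n$. Examples with any prescribed number of limit cycles were given by Llibre, Ponce, and Zhang \cite{LlPoZh03}. Tonnelier \cite{To02} conjectured that, for $g(x)=x$, the maximum is $n$. Chen, Li, Zhang, and Zhang \cite{ChLiZhZh26} showed that this value is reached. Cai, Chen, Jin, and Lu \cite{CaChJiLu26} then disproved the conjecture by constructing $3n-4$ limit cycles, and they gave the upper bound $2^{28(n+1)^2}$ for the same class. When $F$ has $m$ jumps instead of corners, $4m-2$ limit cycles were obtained in \cite{ChJiLiLu26}. These numbers are close to what a count of parameters suggests: system \eqref{eq:lienard} with $n$ switching lines depends on $3n+4$ real numbers.

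The goal of this work is to show that the count of parameters gives the wrong order of magnitude for $H(n)$. The main result, Theorem \ref{th:main}, implies that
$$
H(n)\geqslant n^{2}\,e^{-15\sqrt{\log n}}\qquad\mbox{for all sufficiently large } n.
$$
In particular, no bound of the form $H(n)\leqslant Cn^{\alpha}$ with $\alpha<2$ is possible. The limit cycles are hyperbolic and nested, and each of them crosses every switching line transversally. Both $F$ and $g$ are nonlinear in the construction, so the theorem does not apply to the subclass $g(x)=x$.

The idea of the proof is the following. Suitable zones have transition maps which, after rescaling, are as close as desired to the logarithm, the exponential, or a M\"obius map. This reduces the problem to finding many fixed points of a composition of affine maps with $N$ exponentials and logarithms. We use compositions that are close to the identity, $u\mapsto u+\varepsilon X(u)+\cdots$, and we try to replace $X$ by $Q\circ X$, where $Q$ is a function that folds an interval many times over itself. This cannot be done by appending $Q$ to the composition, because transition maps are monotone. We show that it can be done, for a particular $Q$ with $k^2-1$ folds, by interlacing $O(k)$ copies of the given composition with $O(k^2)$ further maps. The iteration of this step gives the exponent $2-o(1)$.

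Several ingredients have precedents in algebraic complexity. Ben-Or and Cleve \cite{BeCl92} used commutators to compute products. The splitting of a sum of $k^2$ terms by means of two indices of size $k$ is the baby-step giant-step method \cite{PaSt73}, and the removal of the cross term of a quadratic exponent goes back to Bluestein \cite{Bl70}. Expansions in digits were used in \cite{KoPoTaTh15} to place many points of a Minkowski sum on a parabola. The cancellation of an unknown quantity by interpolation resembles an argument of Cook and Mertz \cite{CoMe24}. For polynomial vector fields, lower bounds beyond the number of parameters go back to Christopher and Lloyd \cite{ChLl95}; see also the recent power lower bound of Liu, Qin, and Sun \cite{LiQiSu26}, which also involves fixed points of compositions of maps. None of these results is used in our proofs.

The paper is organized as follows. In Section \ref{sec:transition}, compositions of affine maps, exponentials, and logarithms are approximated by transition maps, with a number of zones that does not depend on the accuracy. Section \ref{sec:cost} introduces the \emph{cost} of a function and its rules of calculus. Section \ref{sec:oscillation} contains the amplification step, Proposition \ref{prop:key}, and the resulting bound for fixed points. In Section \ref{sec:recovery}, the fixed points are turned into limit cycles. Section \ref{sec:conclusions} lists the questions that remain.

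\section{Transition maps for piecewise linear Li\'enard systems}\label{sec:transition}

The aim of this section is to describe a large family of maps that can be approximated by the passage of orbits through a fixed number of zones.

In the variables $x$ and $v=F(x)-y$, system \eqref{eq:lienard} reads
\begin{equation}\label{eq:xv}
\dot x=v,\qquad \dot v=f(x)\,v-g(x),
\end{equation}
where $f=F'$. The pieces of orbits contained in $\{v\neq0\}$ are graphs of solutions of
\begin{equation}\label{eq:orbits}
\frac{dv}{dx}=f(x)-\frac{g(x)}{v}.
\end{equation}
It is convenient to allow $g$ to have jumps for the moment. They will be removed in Section \ref{sec:recovery}.

\begin{definition}\label{def:block}
A block $B$ with $m$ pieces is a pair of functions $(f,g)$ on a compact interval $[x_-,x_+]$, divided into $m$ subintervals on each of which $f$ is constant and $g$ is affine. Its transition map $\Phi_B$ sends $v(x_-)$ to $v(x_+)$, for every solution $v$ of \eqref{eq:orbits} that is defined and does not vanish on $[x_-,x_+]$.
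\end{definition}

The map $\Phi_B$ is defined on an open subset of $\R\setminus\{0\}$, preserves signs, and is analytic, with
\begin{equation}\label{eq:derivative}
\Phi_B'(v(x_-))=\exp\left(\int_{x_-}^{x_+}\frac{g(x)}{v(x)^2}\,dx\right)>0.
\end{equation}
Blocks may be translated along the $x$-axis and concatenated, and then their transition maps are composed. The reversed block $(-f(-x),-g(-x))$, defined on $[-x_+,-x_-]$, has transition map $\Phi_B^{-1}$.

A piece with $g=0$ and $\int f\,dx=c$ will be called a \emph{translation by $c$}. Since the solutions of \eqref{eq:orbits} are affine on such a piece, it sends $v$ to $v+c$ whenever these two numbers have the same sign.

\begin{definition}\label{def:realizable}
Let $W$ be a $C^1$ function with $W'>0$ on an open interval $U$. We say that $W$ is $m$-realizable if, for every compact interval $I\subset U$ and every $\delta>0$, there are a block $B$ with at most $m$ pieces and numbers $p,q\in\R$ such that $I+p$ consists of positive points of the domain of $\Phi_B$ and
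$$
\left\|\Phi_B(\,\cdot\,+p)-q-W\right\|_{C^1(I)}<\delta .
$$
\end{definition}

This property passes to limits. That is, $W$ is $m$-realizable if, for every compact interval $I\subset U$, it is a limit in $C^1(I)$ of $m$-realizable maps defined on open intervals containing $I$.

\begin{lemma}\label{lem:composition}
The inverse of an $m$-realizable map is $m$-realizable. If $W_i$ is $m_i$-realizable for $i=1,2$, and $W_2\circ W_1$ is defined, then $W_2\circ W_1$ is $(m_1+m_2+1)$-realizable.
\end{lemma}
\begin{proof}
Let $J$ be a compact subinterval of the range of $W$, and let $I\subset U$ be a compact interval containing $W^{-1}(J)$ in its interior. If the maps $\Phi_B(\,\cdot\,+p)-q$ tend to $W$ in $C^1(I)$, then their inverses $\Phi_B^{-1}(\,\cdot\,+q)-p$ are eventually defined on $J$ and tend to $W^{-1}$ in $C^1(J)$. Moreover, $J+q\subset\Phi_B(I+p)\subset(0,+\infty)$. The first statement follows by reversing the blocks.

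For the second one, fix a compact interval $I_1$ in the domain of $W_1$, and a compact interval $I_2$ in the domain of $W_2$ that contains $W_1(I_1)$ in its interior. Approximate $W_i$ on $I_i$ by $\widetilde W_i=\Phi_{B_i}(\,\cdot\,+p_i)-q_i$, closely enough that $\widetilde W_1(I_1)\subset I_2$. Concatenate $B_1$, a translation by $p_2-q_1$, and $B_2$. For $u\in I_1$, the solution that starts at $u+p_1$ is positive at both ends of the middle piece, and its final value is $\widetilde W_2(\widetilde W_1(u))+q_2$. The conclusion follows from the continuity of composition in the $C^1$ topology.
\end{proof}

Only three kinds of zones are needed, apart from translations and reversals.

\begin{lemma}\label{lem:letters}
Every increasing affine map is $1$-realizable. The maps $u\mapsto\log u$ and $u\mapsto-1/u$, defined on $(0,+\infty)$, are $5$-realizable.
\end{lemma}
\begin{proof}
On a piece where $f=0$ and $g$ is constant, $v^2$ is an affine function of $x$. Hence, for any $c\in\R$, the map $v\mapsto\sqrt{v^2+c}$, with $v>0$ and $v^2+c>0$, is the transition map of one piece. Given $\lambda>0$, take $p=\lambda q$ and $c=q^2-p^2$. Then
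$$
\sqrt{(u+p)^2+c}-q=\sqrt{q^2+2\lambda qu+u^2}-q\longrightarrow\lambda u
$$
as $q\to+\infty$, in $C^1$ on compact intervals. An additive constant can be absorbed in the number $q$ of Definition \ref{def:realizable}, so the first statement holds.

By Lemma \ref{lem:composition}, the transition map of a single piece, restricted to an interval of positive values and composed on both sides with increasing affine maps, is $5$-realizable. It is therefore enough to obtain the other two maps as limits of maps of this form. Let $0<\varepsilon<1$.

Take $f=g=1$ on an interval of length $\ell=\varepsilon^{-1}-2\log\varepsilon$. The region $v>1$ is invariant, and there the initial and final values $v_0$, $v_1$ satisfy
$$
\ell=\int_{v_0}^{v_1}\frac{v\,dv}{v-1}=v_1-v_0+\log\frac{v_1-1}{v_0-1}.
$$
With $v_0=1+\varepsilon u$ and $v_1=1+\varepsilon^{-1}+\xi$, this equality becomes
$$
\xi+\log(1+\varepsilon\xi)=\log u+\varepsilon u .
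$$
Its left-hand side is increasing in $\xi$. By the implicit function theorem, its unique solution $\xi$ tends to $\log u$ as $\varepsilon\to0$, in $C^1$ on compact subintervals of $(0,+\infty)$.

Finally, take $f=2$ and $g(x)=x$ on $[1,e^{1/\varepsilon}]$. The change of variables $v=x(1+\varepsilon\xi)$, $\theta=\varepsilon\log x$ transforms \eqref{eq:orbits} into
$$
\frac{d\xi}{d\theta}=-\frac{\xi^2}{1+\varepsilon\xi},\qquad 0\leqslant\theta\leqslant1 .
$$
For $\varepsilon=0$, the solution with $\xi(0)=u-1$ is $(u-1)/(1+\theta(u-1))$. It is uniformly bounded when $u$ stays in a compact subinterval of $(0,+\infty)$. On such an interval, smooth dependence on parameters shows that $v$ remains positive for small $\varepsilon$, and that $\xi(1)-1$ tends to $-1/u$ in $C^1$.
\end{proof}

\begin{definition}\label{def:chain}
A chain of length at most $N$ on an open interval $U$ is a map
\begin{equation}\label{eq:chain}
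W=A_r\circ E_r\circ A_{r-1}\circ\cdots\circ A_1\circ E_1\circ A_0,\qquad 0\leqslant r\leqslant N,
\end{equation}
where each $A_i$ is a non-constant affine map, each $E_i$ is either $\exp$ or $\log$, and the arguments of all the logarithms are positive on $U$.
\end{definition}

The derivative of a chain does not vanish. The inverse of a chain of length at most $N$ is again such a chain, and lengths add under composition.

\begin{proposition}\label{prop:chains}
Every increasing chain of length at most $N$ is $(14N+1)$-realizable.
\end{proposition}
\begin{proof}
With the notation of \eqref{eq:chain}, put $\sigma_0=1$ and $\sigma_{i+1}=\sigma_i\operatorname{sign}A_i'$. Since $W$ is increasing, $\sigma_{r+1}=1$. The composition does not change if $A_i(u)$ is replaced by $\sigma_{i+1}A_i(\sigma_iu)$ and $E_i(u)$ by $\sigma_iE_i(\sigma_iu)$. After this replacement, all the affine factors are increasing, and each of the other factors is one of
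$$
\log u,\qquad e^u,\qquad -e^{-u}=-1/e^{u},\qquad -\log(-u).
$$
The second map is the inverse of the first, and the fourth is the inverse of the third. By Lemmas \ref{lem:composition} and \ref{lem:letters}, all four are $11$-realizable. Since \eqref{eq:chain} involves $2r$ compositions, $11r+(r+1)+2r=14r+1$ pieces suffice.
\end{proof}

\section{Chains close to the identity: the cost of a function}\label{sec:cost}

The goal of this section is to estimate how long a chain must be in order to have approximately the form $\id+\varepsilon X$, for a given function $X$. Throughout, $I$ is a non-degenerate compact interval, and $C^\infty(I)$ carries the topology of uniform convergence of each derivative.

\begin{definition}\label{def:cost}
A deformation of length at most $N$ on $I$ is a smooth map $(\varepsilon,u)\mapsto W_\varepsilon(u)$, defined for small $|\varepsilon|$ and for $u$ in an open interval $U\supset I$, such that $W_0=\id$ and every $W_\varepsilon$ is a chain of length at most $N$ on $U$. Its velocity is the function $\partial_\varepsilon W_\varepsilon|_{\varepsilon=0}$.

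Let $\mathcal{V}_N(I)$ be the closure in $C^\infty(I)$ of the set of these velocities. The cost of $X\in C^\infty(I)$, denoted by $\cost_I(X)$, is the least $N$ such that $X\in\mathcal{V}_N(I)$. It is infinite if there is no such $N$.
\end{definition}

\begin{remark}\label{rem:closure}
Two consequences of taking the closure will be used repeatedly. First, a limit of functions of cost at most $N$ has cost at most $N$. Second, in order to bound the cost of the result of an operation that is continuous in the $C^\infty$ topology, one may assume that its arguments are velocities. For this reason, no estimate below needs to be uniform with respect to a previous passage to the limit.
\end{remark}

If $\phi$ is a chain and $Z$ is a function, we write $\phi^*Z=(Z\circ\phi)/\phi'$ for the pull-back of $Z$, regarded as a vector field.

\begin{lemma}\label{lem:linear}
The following statements hold.
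\begin{enumerate}
\item Affine functions have cost zero, and $\cost_I(e^{\lambda u})\leqslant2$ for every $\lambda\in\R$.
\item $\cost_I(\alpha X+\beta Y)\leqslant\cost_I(X)+\cost_I(Y)$ for all $\alpha,\beta\in\R$.
\item If $\phi$ is a chain of length at most $N$ on an open interval containing $I$, then $\cost_I(\phi^*Z)\leqslant\cost_{\phi(I)}(Z)+2N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The deformations $u+\varepsilon(\alpha u+\beta)$ and, for $\lambda\neq0$,
$$
-\frac1\lambda\log\left(e^{-\lambda u}-\lambda\varepsilon\right)
$$
have velocities $\alpha u+\beta$ and $e^{\lambda u}$. This proves the first statement.

For the other two, we may assume that $X$, $Y$, and $Z$ are the velocities of deformations $W^X_\varepsilon$, $W^Y_\varepsilon$, and $W^Z_\varepsilon$. After shrinking the domains,
$$
W^X_{\alpha\varepsilon}\circ W^Y_{\beta\varepsilon}\qquad\mbox{and}\qquad\phi^{-1}\circ W^Z_\varepsilon\circ\phi
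$$
are deformations on $I$ of the required lengths. Their velocities are $\alpha X+\beta Y$ and $\phi^*Z$.
\end{proof}

The bound for the cost of $e^{\lambda u}$ does not depend on $\lambda$. Letting $\lambda$ tend to infinity produces nonlinear operations.

\begin{lemma}\label{lem:nonlinear}
If $\cost_I(X)\leqslant N$ and $\cost_I(Y)\leqslant M$, then
\begin{equation}\label{eq:product}
\cost_I(XY)\leqslant4N+4M+16
\end{equation}
and
\begin{equation}\label{eq:exp}
\cost_I\left(e^{X}\right)\leqslant8N+32 .
\end{equation}
\end{lemma}
\begin{proof}
Put $[X,Y]=XY'-X'Y$. We first show that
\begin{equation}\label{eq:bracket}
\cost_I([X,Y])\leqslant2N+2M.
\end{equation}
We may assume that $X$ and $Y$ are velocities of deformations of lengths at most $N$ and $M$, and we call $W_\varepsilon$ the first one. For small $\varepsilon$, the second one is also a deformation on $W_\varepsilon(I)$. By Lemma \ref{lem:linear}, the function $(W_\varepsilon^*Y-Y)/\varepsilon$ has cost at most $(M+2N)+M$. It tends to $[X,Y]$ in $C^\infty(I)$ as $\varepsilon\to0$, which gives \eqref{eq:bracket}.

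Now, for $K>0$,
$$
[X,e^{Ku}]=(KX-X')\,e^{Ku},\qquad [Y,e^{-Ku}]=-(KY+Y')\,e^{-Ku}.
$$
Since $[Pe^{Ku},Re^{-Ku}]=[P,R]-2KPR$ for all functions $P$ and $R$, we get
$$
\frac{1}{2K^3}\Big[\,[X,e^{Ku}],\,[Y,e^{-Ku}]\,\Big]\longrightarrow XY
$$
in $C^\infty(I)$ as $K\to+\infty$. By \eqref{eq:bracket}, the left-hand side has cost at most $2(2N+4)+2(2M+4)$. This proves \eqref{eq:product}.

Finally, let $X$ be the velocity of $W_\varepsilon$ and put $\phi=W_{1/K}$. As $K\to+\infty$, we have $K(\phi-\id)\to X$ and $\phi'\to1$ in $C^\infty(I)$. Hence
$$
e^{-Ku}\cdot\phi^*\!\left(e^{Ku}\right)=\frac{e^{K(\phi(u)-u)}}{\phi'(u)}\longrightarrow e^{X}.
$$
By Lemma \ref{lem:linear} and \eqref{eq:product}, the left-hand side has cost at most $4\cdot2+4(2+2N)+16=8N+32$.
\end{proof}

\section{Analysis of the oscillations of a chain}\label{sec:oscillation}

A sum of $k^2$ exponentials of a function $X$ of cost $N$ can be built term by term from \eqref{eq:exp}, at a cost of order $k^2N$. The next result shows that, when the coefficients have a Hankel structure, the order drops to $k(N+k)$. This saving is the source of the exponent two.

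\begin{proposition}\label{prop:key}
Let $k\geqslant1$, let $\lambda$, $\mu$, $\alpha_a$, $\beta_b$, $\gamma_s$ be real numbers, and put
\begin{equation}\label{eq:S}
S(t)=\sum_{a=0}^{k-1}\sum_{b=0}^{k-1}\alpha_a\,\beta_b\,\gamma_{a+b}\,e^{(a\lambda+b\mu)t}.
\end{equation}
If $\cost_I(X)\leqslant N$, then $\cost_I(S\circ X)\leqslant2k\,(64N+80k+80)$.
\end{proposition}
\begin{proof}
By Remark \ref{rem:closure}, we may assume that $X$ is the velocity of a deformation $W_\varepsilon$ of length at most $N$. For large $K$, consider the chains $\phi=W_{\lambda/K}$ and $\psi=W_{\mu/K}$.

Since Vandermonde matrices with distinct nodes are invertible, there are real numbers $\omega_{js}$ such that
\begin{equation}\label{eq:vandermonde}
\sum_{j=1}^{2k-1}\omega_{js}\,j^{\,r}=
\left\{\begin{array}{ll}1&\mbox{if } r=s,\\ 0&\mbox{if } r\neq s,\end{array}\right.
\qquad 0\leqslant r,s\leqslant2k-2 .
\end{equation}
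For $j=1,\dots,2k-1$, define
$$
A_j(u)=\sum_{a=0}^{k-1}\alpha_a\,j^{a}e^{aKu},\qquad
B_j(u)=\sum_{b=0}^{k-1}\beta_b\,j^{b}e^{bKu},
$$
$$
C_j(u)=\sum_{s=0}^{2k-2}\gamma_s\,\omega_{js}\,e^{-sKu},
$$
and put
$$
Y_K=\sum_{j=1}^{2k-1}\left(\phi^*A_j\right)\left(\psi^*B_j\right)C_j .
$$

Let us first bound the cost of $Y_K$. By Lemma \ref{lem:linear}, the functions $A_j$ and $B_j$ have cost at most $2k$ on every compact interval, and $C_j$ has cost at most $4k$. Hence $\phi^*A_j$ and $\psi^*B_j$ have cost at most $2k+2N$ on $I$. By \eqref{eq:product}, their product has cost at most $16(N+k+1)$, and the product of the three factors has cost at most
$$
64(N+k+1)+16k+16=64N+80k+80 .
$$
Therefore $\cost_I(Y_K)\leqslant2k(64N+80k+80)$, whatever the value of $K$.

Let us now compute $Y_K$. Expanding the products gives
$$
Y_K=\frac{1}{\phi'\psi'}\sum_{a,b,s}\alpha_a\beta_b\gamma_s
\left(\sum_{j=1}^{2k-1}\omega_{js}\,j^{a+b}\right)e^{K(a\phi(u)+b\psi(u)-su)} .
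$$
By \eqref{eq:vandermonde}, all the terms with $s\neq a+b$ vanish identically. Thus
$$
Y_K=\frac{1}{\phi'\psi'}\sum_{a,b}\alpha_a\beta_b\gamma_{a+b}\,
e^{aK(\phi(u)-u)+bK(\psi(u)-u)} .
$$
As $K\to+\infty$, we have $K(\phi-\id)\to\lambda X$, $K(\psi-\id)\to\mu X$, and $\phi'\psi'\to1$ in $C^\infty(I)$. Consequently $Y_K\to S\circ X$, and the proof is complete.
\end{proof}

It remains to find a sum of the form \eqref{eq:S} that oscillates as many times as its number of terms allows. For an integer $k\geqslant2$, put $L=k^2-1$ and
\begin{equation}\label{eq:Q}
\Theta(t)=\sum_{\nu=0}^{L}(-1)^\nu e^{-(t-\nu)^2},\qquad
Q(t)=\frac L2\big(1+5\,\Theta(t)\big).
\end{equation}

\begin{lemma}\label{lem:Q}
The function $Q$ given in \eqref{eq:Q} has the following properties.
\begin{enumerate}
\item For $m\in\{0,1,\dots,L\}$, one has $Q(m)>L$ if $m$ is even and $Q(m)<0$ if $m$ is odd.
\item If $\cost_I(X)\leqslant N$, then $\cost_I(Q\circ X)\leqslant640k\,(N+2k)$.
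\end{enumerate}
\end{lemma}
\begin{proof}
The first statement follows from
$$
(-1)^m\,\Theta(m)\geqslant1-2\sum_{i=1}^{\infty}e^{-i^2}>1-2\cdot0.39>\frac15 .
$$

For the second one, write each $\nu\in\{0,\dots,L\}$ as $\nu=ka+b$, with $0\leqslant a,b\leqslant k-1$. Then
$$
\nu^2=(k^2-k)\,a^2-(k-1)\,b^2+k\,(a+b)^2 .
$$
Hence $\Theta(t)=e^{-t^2}S(t)$, where $S$ is given by \eqref{eq:S} with $\lambda=2k$, $\mu=2$, and
$$
\alpha_a=(-1)^{ka}e^{-(k^2-k)a^2},\qquad
\beta_b=(-1)^{b}e^{(k-1)b^2},\qquad
\gamma_s=e^{-ks^2}.
$$
By Lemma \ref{lem:nonlinear}, the function $X^2$ has cost at most $8N+16$, and so $e^{-X^2}$ has cost at most $64N+160$. Proposition \ref{prop:key}, inequality \eqref{eq:product}, and Lemma \ref{lem:linear} now give
$$
\begin{array}{rcl}
\cost_I(Q\circ X)&\leqslant&4(64N+160)+8k(64N+80k+80)+16\\
\noalign{\smallskip}
&=&(512k+256)N+640k^2+640k+656 .
\end{array}
$$
For $k\geqslant2$, this is at most $640kN+1280k^2$.
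\end{proof}

A fixed point $u$ of a map $W$ is called \emph{simple} if $W'(u)\neq1$.

\begin{theorem}\label{th:fixed}
For all integers $k\geqslant2$ and $d\geqslant1$, there is an increasing chain of length at most $2k(641k)^d-2k$ with at least $(k^2-1)^d$ simple fixed points.
\end{theorem}
\begin{proof}
Let $I=[0,L]$, $X_0(u)=u$, and $X_{i+1}=Q\circ X_i$. Put $N_i=\cost_I(X_i)$. Then $N_0=0$ and, by Lemma \ref{lem:Q},
$$
N_{i+1}+2k\leqslant640k(N_i+2k)+2k\leqslant641k\,(N_i+2k).
$$
Hence $N_d\leqslant2k(641k)^d-2k$.

We claim that $I$ contains $L^i$ compact intervals with disjoint interiors such that $X_i$ takes the values $0$ and $L$, in some order, at the endpoints of each of them. This is clear for $i=0$. Let $J$ be one of these intervals for $X_i$. By the intermediate value theorem, $J$ contains a strictly monotone sequence $u_0,\dots,u_L$ with $X_i(u_m)=m$. By Lemma \ref{lem:Q}, the values of $X_{i+1}$ at two consecutive points of this sequence lie on opposite sides of $[0,L]$. So, between these two points, there is an interval at whose endpoints $X_{i+1}$ takes the values $0$ and $L$. This gives $L$ intervals inside $J$ and proves the claim.

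The function $X_d-L/2$ has cost at most $N_d$ and takes opposite signs at the endpoints of each of the $L^d$ intervals. By Definition \ref{def:cost}, the same signs are taken by the velocity of some deformation $W_\varepsilon$ of length at most $N_d$, and therefore by $W_\varepsilon-\id$ for small $\varepsilon>0$. Fix such an $\varepsilon$, small enough that $W_\varepsilon$ is increasing. By Sard's theorem, $W_\varepsilon-\id$ has a regular value $\eta$ so small that subtracting it does not alter those signs. Then $W=W_\varepsilon-\eta$ is an increasing chain of length at most $N_d$, with a simple fixed point in the interior of each of the $L^d$ intervals.
\end{proof}

\begin{remark}
As $r\to0$, the functions $(u^r-1)/r$ and $(1+ru)^{1/r}$ tend to $\log u$ and $e^u$, in $C^1$ on compact sets. Hence Theorem \ref{th:fixed} also holds for compositions of affine maps and real powers. Upper bounds for the number of fixed points of such compositions are studied in \cite{Pa24}.
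\end{remark}

\section{Recovery of limit cycles from fixed points}\label{sec:recovery}

A periodic orbit that surrounds a block goes through it twice, once with $v>0$ and once with $v<0$, and only the first passage has been controlled so far. In this section, the second passage is made so fast that it acts almost as a translation. The continuity of the vector field is restored at the same time.

\begin{proposition}\label{prop:closing}
If an increasing chain of length at most $N$ has $Z$ simple fixed points, then there is a continuous piecewise linear system \eqref{eq:lienard}, with at most $28N+6$ switching lines, that has at least $Z$ nested hyperbolic limit cycles. Each of them crosses all the switching lines transversally.
\end{proposition}
\begin{proof}
Let $I$ be a compact interval in the domain of the chain that contains the $Z$ fixed points in its interior. Simple fixed points persist under $C^1$-small perturbations. Hence, by Proposition \ref{prop:chains}, there are a block $B$ with at most $14N+1$ pieces and numbers $p$, $q$ such that $I+p\subset(0,+\infty)$ and the map
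$$
\widetilde W(u)=\Phi_B(u+p)-q
$$
has at least $Z$ simple fixed points in the interior of $I$. The rest of the proof is divided into three steps.

\smallskip
\emph{Step 1: the second passage.} Let $c$ be the integral of $f$ over $B$. If $|v_0|$ is large, the solution of \eqref{eq:orbits} that starts at $v_0$ satisfies $|v|\geqslant|v_0|/2$ on the whole block. From \eqref{eq:orbits} and \eqref{eq:derivative}, we get
\begin{equation}\label{eq:fast}
\Phi_B(v_0)=v_0+c+O\left(|v_0|^{-1}\right),\qquad
\Phi_B'(v_0)=1+O\left(|v_0|^{-2}\right).
\end{equation}
For large $M$, put $M'=M-(p+q+c)/2$. Let $\widehat B$ be the concatenation of a translation by $p-M$, the block $B$, and a translation by $M'$. It has at most $14N+3$ pieces.

For $u\in I$, these three parts act on the initial value $M+u$ as follows:
$$
M+u\ \longmapsto\ u+p\ \longmapsto\ \widetilde W(u)+q\ \longmapsto\ \widetilde W(u)+q+M'.
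$$
All four values are positive when $M$ is large. The initial value $-M-u$ is sent by the first translation to $-2M-u+p$. By \eqref{eq:fast}, the corresponding solution remains negative up to the end of $\widehat B$, and
$$
\Phi_{\widehat B}(-M-u)=-2M-u+p+c+M'+\rho_M(u),
$$
where $\rho_M\to0$ in $C^1(I)$ as $M\to+\infty$. By the choice of $M'$,
\begin{equation}\label{eq:Delta}
\Delta(u):=\Phi_{\widehat B}(M+u)+\Phi_{\widehat B}(-M-u)=\widetilde W(u)-u+\rho_M(u).
\end{equation}
We fix $M$ so large that $\Delta$ has at least $Z$ simple zeros in the interior of $I$.

\smallskip
\emph{Step 2: continuity.} Let $[x_-,x_+]$ be the interval of $\widehat B$. It has at most $14N+2$ interior division points $x_i$. For small $\delta>0$, replace $g$ on each interval $[x_i,x_i+\delta]$ by the affine function that joins the left limit of $g$ at $x_i$ to $g(x_i+\delta)$. The new function $g$ is continuous and still vanishes at $x_-$ and $x_+$. As $\delta\to0$, it remains bounded and converges in $L^1$ to the old one.

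The solutions of the unmodified equation with initial values $\pm(M+u)$, $u\in I$, are bounded away from zero. By Gronwall's inequality, the modified solutions converge to them uniformly. By \eqref{eq:derivative}, the transition maps converge in $C^1$ on these initial values. Therefore, for small $\delta$, the function $\Delta$ associated with the modified block still has at least $Z$ simple zeros. We keep the notation $\widehat B$ for this block. Counting $x_-$ and $x_+$, it has at most $2(14N+2)+2=28N+6$ division points.

\smallskip
\emph{Step 3: closing the orbits.} Extend $f$ by zero outside $[x_-,x_+]$, and put $g(x)=x-x_-$ for $x\leqslant x_-$ and $g(x)=x-x_+$ for $x\geqslant x_+$. Let $F$ be a primitive of $f$. Then $F$ and $g$ are continuous and piecewise affine, and system \eqref{eq:lienard} has at most $28N+6$ switching lines.

In the two unbounded zones, the orbits of \eqref{eq:xv} are half-circles centered at $(x_\pm,0)$. Both Poincar\'e half-maps are thus $v\mapsto-v$. Let $u$ be a simple zero of $\Delta$ and put $v_0=M+u$. The orbit through $(x_-,v_0)$ passes successively through
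$$
\big(x_+,\Phi_{\widehat B}(v_0)\big),\qquad
\big(x_+,-\Phi_{\widehat B}(v_0)\big)=\big(x_+,\Phi_{\widehat B}(-v_0)\big),\qquad
(x_-,-v_0),
$$
and then returns to $(x_-,v_0)$. It meets each switching line exactly twice, at points where $\dot x=v\neq0$. Near $v_0$, the return map is $P(v)=-\Phi_{\widehat B}^{-1}\big(-\Phi_{\widehat B}(v)\big)$. Hence
$$
P'(v_0)=\frac{\Phi_{\widehat B}'(v_0)}{\Phi_{\widehat B}'(-v_0)}\neq1,
$$
because $\Phi_{\widehat B}'(v_0)-\Phi_{\widehat B}'(-v_0)=\Delta'(u)\neq0$. So the orbit is a hyperbolic limit cycle.

Each of these cycles meets the half-line $\{x=x_-,\ v>0\}$ only once, so different zeros of $\Delta$ give different cycles. All of them surround the point $(x_-,0)$, so they are nested.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{th:main}
For all integers $k\geqslant2$ and $d\geqslant1$, there is a continuous piecewise linear system \eqref{eq:lienard} with at most $56k(641k)^d$ parallel switching lines and at least $(k^2-1)^d$ nested hyperbolic limit cycles.

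Consequently, for every sufficiently large $n$, there is such a system with at most $n$ switching lines and at least
$$
n^{2}\,e^{-15\sqrt{\log n}}
$$
nested hyperbolic limit cycles.
\end{theorem}
\begin{proof}
The first statement follows from Theorem \ref{th:fixed} and Proposition \ref{prop:closing}, since
$$
28\left(2k(641k)^d-2k\right)+6\leqslant56k(641k)^d .
$$

For the second one, take $d=\lfloor\sqrt{\log n}\rfloor$, $\tau=n^{1/(d+1)}$, and $k=\lfloor\tau/641\rfloor$. Then
$$
56k(641k)^d\leqslant(641k)^{d+1}\leqslant n .
$$
As $n\to\infty$, the number $\tau$ tends to infinity. Since $641^2<e^{13}$, we have $k\geqslant2$ and $k^2-1\geqslant e^{-13}\tau^2$ for large $n$. Therefore
$$
\log\left((k^2-1)^d\right)\geqslant2\log n-\frac{2\log n}{d+1}-13d\geqslant2\log n-15\sqrt{\log n},
$$
which finishes the proof.
\end{proof}

\begin{remark}
In the systems just constructed, $g$ vanishes on some intervals, so there are segments of equilibria. This degeneracy plays no role. Hyperbolic limit cycles that cross the switching lines transversally persist under small changes of the coefficients. Hence the conclusion of Theorem \ref{th:main} holds on a non-empty open set of parameters, and in particular for systems with finitely many equilibria.
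\end{remark}

If the lines are not required to be parallel, the gap between the number of limit cycles and the number of parameters is larger. Consider the continuous systems in the canonical form of Kang and Chua \cite{KaCh78},
\begin{equation}\label{eq:canonical}
\dot{\mathbf{x}}=A\,\mathbf{x}+\mathbf{b}+\sum_{i=1}^{n}\mathbf{c}_i\,|\ell_i(\mathbf{x})|,\qquad\mathbf{x}\in\R^2,
\end{equation}
where $A$ is a real $2\times2$ matrix, $\mathbf{b},\mathbf{c}_i\in\R^2$, and the functions $\ell_i$ are affine. They depend on $O(n)$ parameters.

\begin{corollary}\label{cor:cubic}
For every sufficiently large $n$, there is a system \eqref{eq:canonical}, with only horizontal and vertical switching lines, that has at least $n^{3}e^{-16\sqrt{\log n}}$ hyperbolic limit cycles.
\end{corollary}
\begin{proof}
Take the system given by Theorem \ref{th:main} for $\lfloor n/2\rfloor$ lines, and choose $R$ such that the limit cycles provided by the theorem lie in the strip $|y|<R$. Put $m=\lfloor n/4\rfloor$. There is a continuous piecewise affine function $h$ with $2m$ corners such that $h(y)=y-4jR$ whenever $|y-4jR|\leqslant R$, for $j=0,\dots,m$. The system
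$$
\dot x=F(x)-h(y),\qquad\dot y=g(x)
$$
has the form \eqref{eq:canonical}. In each of the $m+1$ disjoint strips $|y-4jR|<R$, it is a translate of the original system. Hence it has at least
$$
(m+1)\,\lfloor n/2\rfloor^2\,e^{-15\sqrt{\log n}}
$$
hyperbolic limit cycles. For large $n$, this exceeds $n^{3}e^{-16\sqrt{\log n}}$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The maximum number of limit cycles of a continuous planar piecewise linear system with $n$ parallel switching lines is at least $n^{2-o(1)}$. It is therefore not controlled by any fixed multiple of the number of zones or of parameters. All the cycles in the construction cross the same zones in the same order, so the phenomenon occurs for a single analytic return map. It does not rely on sliding, on grazing, or on the coexistence of many nests.

The result is asymptotic. The constants have not been optimized, and the bound improves on the linear ones only for very large $n$. Moreover, the coefficients of the examples come from successive limits, and we give no estimate of their size.

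Two questions are not settled here. The first one is the true order of growth of $H(n)$. We prove no upper bound, and we do not claim that the exponent two is optimal. By Proposition \ref{prop:closing}, any better lower bound for the number of simple fixed points of chains would carry over to $H(n)$.

The second one is whether the growth is already superlinear in Tonnelier's class $g(x)=x$. Our construction alternates transition maps with their inverses, and reversing a block changes the sign of $g$. A single change of sign of $g$ allows only a bounded number of such alternations, so that case requires a different idea.

\end{document}
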